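# The sharp delay threshold for global attractivity in Nicholson equations with mixed monotonicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonautonomous Nicholson equations with several pairs of time-varying delays. The known general criterion for global attractivity has the form $A(e^Z-1)\le1$, where $A$ measures the strength of the density feedback and $Z$ its delay. We characterise the optimal threshold for every $A>0$. For $A\ge1$ the optimal condition is
$$e^{-Z}\ge A\ln\frac{A+2}{A+1}.$$
This formula is not sufficient for small $A$, but the condition $A(e^Z-1)\le (Z+3)/(Z+2)$ is sufficient for all $A$, and it is asymptotically sharp both as $A\to0$ and as $A\to\infty$. We also give a criterion that needs no knowledge of any solution and does not involve the delays in the linear factors.

## 1. Introduction and results

Consider
$$x'(t)=-\delta(t)x(t)+\sum_{j=1}^m p_j(t)\,x(t-\tau_j(t))\,e^{-a_j(t)x(t-\sigma_j(t))},\qquad t\ge0. \tag{1}$$
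Put $p=\sum_jp_j$. Throughout we assume Faria's hypotheses (A0)–(A3) from [4]:

* $\delta,p_j,a_j$ are continuous and positive, with $0<a^-\le a_j(t)\le a^+$. The delays $\tau_j,\sigma_j$ are continuous with values in $[0,\bar\tau]$.
* $1<\alpha:=\liminf_{t\to\infty} p/\delta\le\gamma:=\limsup_{t\to\infty} p/\delta<\infty$.
* $P:=\limsup_{t\to\infty}\int_{t-\bar\tau}^tp<\infty$ and $\int_0^\infty\delta=\infty$.

Set
$$D=\limsup_{t\to\infty}\int_{t-\bar\tau}^t\delta,\qquad \zeta=\max_j\limsup_{t\to\infty}\int_{t-\sigma_j(t)}^t\delta,$$
so that $\zeta\le D\le P$. Solutions have continuous nonnegative initial data with $x(0)>0$. Equation (1) is *globally attractive* if the difference of any two solutions tends to $0$.

We use one known fact about (1), namely [4, Lemma 2.1 and Theorem 2.1]: every solution is positive, exists for all $t\ge0$, and satisfies $0<\liminf x\le\limsup x<\infty$.

### 1.1 Previous results

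The stability problem for variable delays was posed by Berezansky and Braverman [1]. For constant coefficients and one pair of constant delays $\tau\ge\sigma$, El-Morshedy and Ruiz-Herrera [2] proved global attractivity when $(e^{\delta\sigma}-1)\ln(p/\delta)\le1$. Faria and Prates [5] extended this to several pairs of variable delays.

The best general results I know of are Faria's [4, Proposition 4.1 and Theorem 4.1]. She proves that (1) is globally attractive under any one of the following conditions:
$$a^+K(e^\zeta-1)\le1,\quad\text{where $K$ is a positive equilibrium;} \tag{2}$$
$$a^+M^*\Big(\frac{M^*}{m^*}e^\zeta-1\Big)\le1,\quad\text{where some solution eventually lies in $[m^*,M^*]$;} \tag{3}$$
$$\frac{a^+}{a^-}\,(\ln\gamma)\, e^{2(D+P)}\Big[\frac{a^+\ln\gamma}{a^-\ln\alpha}\,e^{4D+3P+\zeta}-1\Big]<1. \tag{4}$$

A different nonautonomous criterion, for bounded coefficients and one pair of constant delays, is given in [3]. We make no term-by-term comparison with it.

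### 1.2 New results

For a solution $x^*$ define
$$A(x^*)=\max_j\limsup_{t\to\infty}a_j(t)\,x^*(t-\sigma_j(t)),$$
$$Z(x^*)=\max_j\limsup_{t\to\infty}\Big[\int_{t-\sigma_j(t)}^t\delta+\ln\frac{x^*(t)}{x^*(t-\sigma_j(t))}\Big].$$
Both are finite. For an equilibrium $K$ we have $A(K)\le a^+K$ and $Z(K)=\zeta$. In the setting of (3) we have $A(x^*)\le a^+M^*$ and $Z(x^*)\le\zeta+\ln(M^*/m^*)$.

Call a pair $(A,Z)$, with $A>0$ and $Z\ge0$, **admissible** if every equation (1) that has a solution with $A(x^*)\le A$ and $Z(x^*)\le Z$ is globally attractive. Decreasing $A$ or $Z$ preserves admissibility. Let $Z^*(A)$ be the supremum of the admissible $Z$. Conditions (2) and (3) are instances of
$$A(e^Z-1)\le1. \tag{5}$$

**Theorem 1.**

(i) *For $A\ge1$, the pair $(A,Z)$ is admissible if and only if*
$$e^{-Z}\ge A\ln\frac{A+2}{A+1}. \tag{6}$$
*For every $A>0$, if (6) fails, there are continuous periodic delays with $0\le\sigma(t)\le Z$ and $\tau(t)\ge\sigma(t)$ for which*
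$$y'(t)=-y(t)+y(t-\tau(t))\,e^{A(1-y(t-\sigma(t)))} \tag{7}$$
*has a nonconstant positive periodic solution.*

(ii) *For every $A>0$, the pair $(A,Z)$ is admissible if*
$$A(e^Z-1)\le\frac{Z+3}{Z+2}. \tag{8}$$

(iii) *As $A\to0$,*
$$A\big(e^{Z^*(A)}-1\big)=1+\frac{1+o(1)}{\ln(1/A)}.$$
*In particular, (6) is not sufficient for small $A$.*

Thus the constant $1$ in (2), (3) and (5) can always be increased. For $A\ge1$ its best possible replacement is $1/\ln\frac{A+2}{A+1}-A$, which lies in $(1.46,\,1.5)$ and tends to $3/2$.

For constant coefficients and $m=1$ we have $A=\ln(p/\delta)$, and the permitted values of $\delta\sup\sigma$ compare as follows.

| $p/\delta$ | previous bound (5) | optimal bound (6) |
|---|---|---|
| $e$ | 0.693… | 0.902… |
| $e^2$ | 0.405… | 0.552… |
| $e^5$ | 0.182… | 0.260… |

Theorem 1 rests on an exact description of $Z^*(A)$ for all $A$. Fix $A,Z>0$ and put $g(y)=e^{A(1-y)}$. Let $d,c>0$ lie on opposite sides of $1$. The **arc from $d$ to $c$** is the solution of
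$$Y'(t)=-Y(t)+c\,g(Y(t-Z))\quad(t>-r),\qquad Y(t)=d\quad(t\le-r), \tag{9}$$
where $r>0$ is chosen so that $Y$ first equals $1$ at time $0$. We say that **$d$ reaches $c$** if $Y(t)=c$ for some $t\in(0,Z]$. An **overshoot pair** is a pair $0<l<1<L$ such that $l$ reaches $L$ and $L$ reaches $l$.

**Theorem 2.** *Let $A,Z>0$.*

(a) *If $(A,Z)$ has no overshoot pair, then it is admissible.*

(b) *If $(A,Z)$ has an overshoot pair and $Z'>Z$, then (7) has a nonconstant positive periodic solution for some continuous periodic delays with $0\le\sigma\le Z'$ and $\tau\ge\sigma$.*

*Hence $Z^*(A)=\inf\{Z>0:(A,Z)\text{ has an overshoot pair}\}$.*

The last assertion follows because (7) satisfies our hypotheses and has the equilibrium $1$.

Our third result replaces (4). Put
$$\Gamma=\gamma\exp\Big(-\frac{a^-}{a^+}e^{-\zeta}\ln\alpha\Big)\in[1,\gamma).$$

**Theorem 3.** *Equation (1) is globally attractive if*
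$$\frac{a^+}{a^-}\,\Gamma\,\zeta e^\zeta\ln\gamma+(\Gamma-1)(e^\zeta-1)\le1. \tag{10}$$
*Condition (4) implies (10). If (10) holds and all coefficients and delays are $\omega$-periodic, then a positive $\omega$-periodic solution attracts all solutions.*

Unlike (4), condition (10) does not involve the $\tau_j$, and it holds for all sufficiently small $\zeta$. Replacing $\Gamma$ by $\gamma$ also removes $\alpha$. For example, (10) holds whenever $a^+=a^-$, $\gamma\le2$ and $\zeta\le0.3$. By contrast, (4) fails for $\gamma=2$ and $\alpha\le1.3$ even without delays. The periodic statement does not need the hypothesis $p\ge\delta\exp\int_0^\omega\delta$ of [4, Theorem 4.2].

**Scope and credit.** Optimality refers to the class of time-varying delays. Better conditions can hold in subclasses, for example when $\tau=\sigma$ [7]. For $A<1$ we have the implicit description in Theorem 2 and the bounds in Theorem 1, but no closed formula. Condition (10) is not claimed to be optimal.

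The substitution $y=x/x^*$ is taken from [4]. Three further ideas come from the $3/2$-stability theory of Myshkis, Wright and Yorke, as developed in [6, 7]: comparison with solutions having constant initial data, fractional linear bounds for return maps, and sharpness through periodic delays. The theorems of [6, 7] require negative feedback, which fails here because of the independently delayed factors $x(t-\tau_j(t))$.

## 2. Proof of Theorem 2

Let $d<1<c$. Until the arc (9) meets $1$, it satisfies $Y'\ge c-1$, so $r$ is well defined. On $(-r,Z]$ we have $Y'\ge c-Y$, so there $Y$ increases strictly until it meets $c$. For $c<1<d$ the inequalities are reversed.

Since $(e^t(Y-c))'=ce^t(g(Y(t-Z))-1)$ has constant sign on $[0,Z]$, the point $d$ reaches $c$ if and only if
$$|1-1/c|\le\int_0^Ze^{Z-t}\,|g(Y(-t))-1|\,dt. \tag{11}$$

### Proof of (a)

Let $A(x^*)\le A$ and $Z(x^*)\le Z$. Let $x$ be any solution and put $y=x/x^*$. For large $t$ define
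$$A_j=a_j\,x^*(t-\sigma_j),\qquad b_j=p_j\,x^*(t-\tau_j)\,e^{-A_j}/x^*(t)>0.$$
Then $\sum_j b_j=\delta+(\ln x^*)'$ and
$$y'=\sum_jb_j\big[y(t-\tau_j)\,e^{A_j(1-y(t-\sigma_j))}-y\big].$$
The new time $s=\int_0^t\delta+\ln x^*(t)$ increases to infinity. In this time,
$$y'(s)=-y(s)+\sum_jw_j(s)\,y(\phi_j(s))\,e^{A_j(s)(1-y(\psi_j(s)))}. \tag{12}$$
Here $w_j\ge0$, $\sum_j w_j=1$, $\phi_j(s)\to\infty$ and $0\le s-\psi_j(s)\le Z+o(1)$. Also $A_-\le A_j(s)\le A+o(1)$ for some constant $A_-\in(0,A]$.

Let $l=\liminf y>0$ and $L=\limsup y<\infty$. We show that if $L>1$, then $l<1$ and $l$ reaches $L$.

*Step 1: a limit function.* Take $s_n\to\infty$ with $y(s_n)\to L$. Since $y'$ is bounded, a subsequence of $y(s_n+\cdot)$ converges locally uniformly to a Lipschitz function $z:\mathbb R\to[l,L]$ with $z(0)=L$. Put
$$\underline z(t)=\min_{[t-Z,t]}z,\qquad \hat g(y)=\max\{g(y),\,e^{A_-(1-y)}\}.$$
The function $\hat g$ is strictly decreasing and equals $g$ on $(0,1]$. Passing to the limit in the integrated form of (12) gives
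$$z'\le-z+L\,\hat g(\underline z)\quad\text{a.e.} \tag{13}$$

If $\underline z(0)>1$, the right side is negative near $0$. Then $z>L$ just before $0$, which is impossible. So $z$ takes the value $1$ in $[-Z,0)$. Shifting the last such time to $0$, we obtain
$$z(0)=1,\qquad z\ge1\ \text{ on }[0,t_1],\qquad z(t_1)=L,\qquad 0<t_1\le Z. \tag{14}$$
If $l\ge1$, then (13) makes $e^t(z-L)$ nonincreasing, contradicting (14). Hence $l<1$.

*Step 2: sliding.* Let $Y$ be the arc from $l$ to $L$, and put $Y_h(t)=Y(t-h)$. The set of $h\ge0$ such that $z\ge Y_h$ on $(-\infty,0]$ is closed and contains $r$. Let $h$ be its minimum, and suppose $h>0$.

On $[h-r,0]$ we have $\underline z(t)\ge Y_h(t-Z)$. By (9) and (13), $e^t(z-Y_h)$ is nonincreasing there, and it is positive at $0$. Thus $z>Y_h$ on $[h-r-\varepsilon,0]$ for some $\varepsilon>0$. For $h'<h$ close to $h$, we still have $z>Y_{h'}$ on this interval, while $Y_{h'}=l\le z$ to its left. This contradicts minimality. So $z\ge Y$ on $(-\infty,0]$.

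Together with (14), this gives $\underline z(t)\ge Y(t-Z)$ on $[0,t_1]$. Hence $e^t(z-Y)$ is nonincreasing there, and $Y(t_1)\ge z(t_1)=L$. So $l$ reaches $L$.

Now reverse the inequalities and exchange minima with maxima in the definitions of $\underline z$ and $\hat g$. The same argument shows that if $l<1$, then $L>1$ and $L$ reaches $l$. If there is no overshoot pair, it follows that $l=L=1$. Since $x^*$ is bounded, $x-x^*\to0$. ∎

### Proof of (b)

Let $(l,L)$ be an overshoot pair. Restrict each of its two arcs to $[-r,t_1]$, where $t_1\le Z$ is the first time it meets its target. Choose $\varepsilon>0$ smaller than both values of $t_1$ and such that $Z+2\varepsilon\le Z'$.

We slow each arc down near its ends. Replace $Y$ by $Y\circ\chi$, where $\chi:[t',t'']\to[-r,t_1]$ is an increasing $C^1$ bijection. Its derivative equals $1$ on $[t'+\varepsilon,t''-\varepsilon]$ and falls linearly to $0$ at both endpoints. This lengthens the arc by $\varepsilon$.

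Concatenating the two slowed arcs alternately gives a periodic $C^1$ function $y$ with strictly monotone branches. Each branch ends at most $Z+\varepsilon$ after it crosses $1$.

On a rising branch $[t',t'']$, put $B=y'+y$. Then $B(t')=l$, $B(t'')=L$, and
$$l\le B(t)\le L\,g(Y(\chi(t)-Z)),$$
with equality on the right in $[t'+\varepsilon,t''-\varepsilon]$. Define
$$c(t)=\min\{B(t),L\},\qquad \eta(t)=g^{-1}(B(t)/c(t)).$$
Then $l\le Y(\chi(t)-Z)\le\eta(t)\le1$, and $\eta(t)=Y(\chi(t)-Z)$ on $[t'+\varepsilon,t''-\varepsilon]$. Moreover $\eta(t')=\eta(t'')=1$ and $\eta(t'+\varepsilon)=l$.

Let $\phi(t)$ be the point of the preceding rising branch at which $y=c(t)$. Let $\psi(t)$ be the point at which $y=\eta(t)$, chosen as follows.

* For $t\le t'+\varepsilon$, take it on the preceding falling branch. Then $0\le t-\psi(t)\le Z+2\varepsilon$.
* For $t\ge t'+\varepsilon$, take it on the current branch. Here $Y(\chi(t)-Z)\le\eta(t)\le y(t)$, because $y>1$ on $[t''-\varepsilon,t'']$. Hence $\chi(t)-Z\le\chi(\psi(t))\le\chi(t)$, and so $0\le t-\psi(t)\le Z+\varepsilon$.

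Both choices give $\psi(t'+\varepsilon)=t'$. Treat falling branches symmetrically, with $c=\max\{B,l\}$.

At every junction of two branches, $\phi(t)$ is $t$ minus one period and $\psi(t)$ is the most recent crossing of $1$. Therefore $\tau=t-\phi$ and $\sigma=t-\psi$ are continuous and periodic. They satisfy $0\le\sigma\le Z'$ and $\tau\ge\sigma$. Finally, $y'+y=c\,g(\eta)=y(\phi)\,g(y(\psi))$, which is (7). ∎

## 3. A test for overshoot pairs

Write
$$T=e^Z-1,\qquad\beta=AT,\qquad E(v)=\int_0^1e^{vs}\,ds=\frac{e^v-1}{v}.$$
For the arc from $d$ to $c$, put
$$V=1-d,\qquad v=AV,\qquad w=\frac{1-1/c}{V},\qquad N=\frac{ce^v-1}{V}=c\,(AE(v)+w).$$
The number $V$ can have either sign, while $w$ and $N$ are positive.

On $(-r,0]$ we have $|Y'+Y-1|\le N|V|$. Therefore
$$|Y(-t)-1|\le|V|\min\{1,N(e^t-1)\}\qquad(t\ge0).$$
Equality holds if $NT\ge1$, since the solution of $Y'=-Y+ce^v$ then travels from $d$ to $1$ in time $\ln(1+1/N)\le Z$.

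Substitute $\rho=e^t-1$ in (11). If $d$ reaches $c$, then
$$|1-1/c|\le(1+T)\int_0^T\big|e^{v\min\{1,N\rho\}}-1\big|\,\frac{d\rho}{(1+\rho)^2}, \tag{15}$$
and the converse holds when $NT\ge1$.

Suppose $NT\ge1$. By Fubini's theorem, the right side of (15) equals
$$|v|\int_0^1e^{vs}\Big(\frac{(1+T)N}{N+s}-1\Big)ds.$$
Since $|1-1/c|+|e^v-1|=N|V|/c$, inequality (15) becomes
$$e^{-Z}\le F:=Ac\int_0^1\frac{e^{vs}\,ds}{N+s}=A\int_0^1\frac{e^{vs}\,ds}{AE(v)+s+w(1-sV)}. \tag{16}$$
Let $\mu=\mu(v,N)$ be the mean of the probability density on $[0,1]$ proportional to $e^{vs}/(N+s)$. Then $F=AcE(v)/(N+\mu)$, so (16) is equivalent to
$$w+\mu/c\le\beta E(v). \tag{17}$$

**Lemma 4.** *Let $\beta\ge1$, $\kappa>0$ and $k=\kappa+1$. Suppose that (15) fails at every point of the curve*
$$d=1-V,\qquad c=\frac{1-\kappa V}{1-kV}=1+\frac V{1-kV}\qquad(V<1/k,\ V\ne0). \tag{18}$$
*Then there is no overshoot pair.*

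*Proof.* We first show that, for fixed $d$, inequality (15) persists when $c$ is moved towards $1$.

If $d<1$, then $N\ge A$, so $NT\ge1$. Moving $c$ towards $1$ decreases $w$, which increases $F$ in (16).

If $d>1$, moving $c$ towards $1$ decreases $N$. The right side of (15) is concave in $N$ and vanishes at $N=0$, so its ratio to $N$ does not decrease. The ratio of the left side to $N$ is $|V|(1-c)/(c(1-ce^v))$, which decreases.

Now let $(l,L)$ be an overshoot pair. If $\frac1{1-l}-\frac1{L-1}\ge k$, take $V=1-l$. Then $V<1/k$, and (18) gives $c\in(1,L]$. Otherwise take $V=1-L$, and (18) gives $c\in(l,1)$. In either case (15) holds at a point of the curve, a contradiction. ∎

On the curve (18) we have $w=1/(1-\kappa V)$ and
$$N=\frac1{1-kV}+AcE(v)=\frac{1+AE(v)(1-\kappa V)}{1-kV}. \tag{19}$$
Thus $N$ increases strictly with $V$, tends to $0$ as $V\to-\infty$, and equals $A+1$ at $V=0$. Where $NT\ge1$, (17) shows that (15) fails exactly when
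$$\Phi(V):=1+\mu(v,N)(1-kV)-\beta E(v)(1-\kappa V)>0. \tag{20}$$

To estimate $\mu$ we use the classical expansion
$$\ell(h):=\frac1{e^h-1}-\frac1h+\frac12=\sum_{i\ge1}\frac{2h}{h^2+4\pi^2i^2}.$$
The series shows that $\ell$ is concave on $[0,2\pi]$, that $\ell(h)/h$ decreases for $h>0$, and that
$$\frac1{12}-\frac{h^2}{720}\le\frac{\ell(h)}h\le\frac1{12}.$$
Also $0<\ell'(h)=h^{-2}-(2\sinh(h/2))^{-2}\le\frac1{12}$. Finally,
$$1/E(v)=1-v/2+v\ell(v),\qquad 0\le v\ell(v)\le v^2/12. \tag{21}$$

**Lemma 5.** *Let $N>0$ and $h=\ln(1+1/N)$. Then $\mu$ increases with $v$, and*
$$\mu(0,N)=\frac12-\ell(h)\ge\frac1{h+2}, \tag{22}$$
$$\mu(v,N)\ge\frac12-\ell(h)+v\,\frac{\ell(h)}h-\frac{\max\{v,0\}^2}{24}\qquad(v\in\mathbb R). \tag{23}$$

*Proof.* At $v=0$, the first two moments of $N+s$ are $1/h$ and $(N+\frac12)/h$. Since $N=1/(e^h-1)$, the mean of $s$ is $\frac12-\ell(h)$ and its variance is $\ell(h)/h$. The inequality in (22) follows from $e^h-1\ge h+h^2/2$.

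For general $v$, the derivative $\partial_v\mu$ is the variance $S(v)$, and $S'(v)$ is the third central moment. As $|s-\mu|\le1$, we have $|S'|\le S$. For $v\ge0$ this gives
$$\int_0^vS\ge S(0)(1-e^{-v})\ge S(0)\,v-v^2/24.$$

For $v\le0$ the density $f$ is decreasing on $[0,1]$. Extend it by zero and set $\Delta(t)=f(\mu+t)-f(\mu-t)$. Then $\Delta\le0$ on $(0,\mu)$, $\Delta\ge0$ on $(\mu,\infty)$, and $\int_0^\infty t\Delta(t)\,dt=0$. Hence
$$S'(v)=\int_0^\infty t(t^2-\mu^2)\Delta(t)\,dt\ge0.$$
So $S(v)\le S(0)$ for $v\le0$, which gives (23) in this case too. ∎

## 4. Proof of Theorem 1(i)

Put $\lambda=\ln\frac{A+2}{A+1}$. Condition (6) is equivalent to
$$\beta\le1/\lambda-A=\tfrac32-\ell(\lambda).$$

### Necessity

Let $A>0$ and suppose (6) fails at $Z$. It still fails at some $Z_1<Z$, and $A(e^{Z_1}-1)>1$. Take $l=1-\varepsilon$ and $L=1+\varepsilon$. As $\varepsilon\to0$, both arcs satisfy $N\to A+1$ and $F\to A\lambda>e^{-Z_1}$. By (16), $(l,L)$ is an overshoot pair for $(A,Z_1)$ when $\varepsilon$ is small. Theorem 2(b) gives the required periodic solution.

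### Sufficiency

Let $A\ge1$. We may assume equality in (6), so $\beta=\frac32-\ell(\lambda)$. The function $(A+2)\lambda$ decreases in $A$, so
$$(A+2)\lambda\le3\ln\tfrac32<\tfrac54.$$
In particular $\lambda<\frac5{12}$ and $1.46<\beta<\frac32$. By Theorem 2(a), it suffices to verify the hypothesis of Lemma 4.

**Step 1: choice of the curve.** Put $\mu_0=\beta-1$ and $S_0=\ell(\lambda)/\lambda$. Define $\kappa$ and $\mu_1$ by the linear system
$$\kappa=\mu_0+\frac{\beta A}2-\mu_1,\qquad \mu_1=AS_0+\frac{\ell'(\lambda)\,N_1}{(A+1)(A+2)},\qquad N_1:=\frac{A^2}2+A+1+\kappa. \tag{24}$$
The second equation has the form $\mu_1=e_0+e_1\kappa$, with $e_1>0$ and $0<e_0\le\frac A{12}+\frac1{24}$. So the solution is unique, $\kappa>0$, and $\mu_1>AS_0$.

Since $S_0(1+\frac\lambda2)\ge\frac1{12}(1-\frac{\lambda^2}{60})(1+\frac\lambda2)\ge\frac1{12}$, we get
$$\kappa\le\tfrac12+\tfrac34A-AS_0\big(1+\tfrac\lambda2\big)\le\tfrac23A+\tfrac12.$$
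For $A\ge1$ this gives $N_1\le\frac58(A+1)(A+2)$, and hence $\mu_1\le\frac A{12}+\frac5{96}$. Now use
$$\kappa=\tfrac12+\tfrac34A-\tfrac12(A+2)\ell(\lambda)-\mu_1,\qquad \tfrac12(A+2)\ell(\lambda)\le\tfrac5{96}.$$
With $k=\kappa+1$, we obtain
$$\tfrac23A+\tfrac{19}{48}\le\kappa\le\tfrac23A+\tfrac12,\qquad k>2,\qquad144\,k\mu_1\le8A^2+23A+\tfrac{45}4. \tag{25}$$

Let $V=-U_0<0$ be the point of the curve (18) at which $NT=1$, and put $u_0=AU_0$. At that point $u_0=\beta(1-ce^{-u_0})$ and $\frac12<c<1$.

Thus $u_0<\frac32$. Since $e^{-3/2}>\frac29$, this improves to $u_0<\frac32(1-\frac19)=\frac43$. In the other direction, (21) gives $1.46<\beta<1/E(-u_0)\le1+u_0/2+u_0^2/12$. Therefore
$$0.81<u_0<\tfrac43. \tag{26}$$

**Step 2: a lower bound for $\mu$ on $-U_0\le V<1/k$.** In this range $-\frac43<v<\frac32$. By (19),
$$\frac1N=Q\Big(\frac1{E(v)}\Big),\qquad Q(\xi)=\frac{(1-kV)\,\xi}{\xi+A(1-\kappa V)}.$$
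Put $J=1-(\kappa+\frac12)V>0$. For $\xi\ge1-v/2$,
$$0<Q'(\xi)\le\frac{A(1-kV)(1-\kappa V)}{(1+AJ)^2}\le\frac{AJ^2}{(1+AJ)^2}\le\frac1A.$$
Put $b=A(\kappa+\frac12)/(A+1)$. Then $A/2\le b\le k$, and direct expansion gives
$$Q\big(1-\tfrac v2\big)=\frac{(1-kV)(1-AV/2)}{(A+1)(1-bV)}=\frac1{A+1}-\frac{N_1V}{(A+1)^2}-\frac{(k-b)(b-A/2)V^2}{(A+1)(1-bV)}.$$
Using (21), we conclude that
$$\frac1N\le\frac1{A+1}-\frac{N_1V}{(A+1)^2}+\frac{AV^2}{12}.$$

The function $n\mapsto\ell(\ln(1+n))$ is increasing and concave on $[0,T]\subset[0,\frac32]$. Its derivative at $n=1/(A+1)$ is $\ell'(\lambda)\frac{A+1}{A+2}\le\frac1{12}$. With $h=\ln(1+1/N)$, its tangent line therefore gives
$$\ell(h)\le\ell(\lambda)-\frac{\ell'(\lambda)\,N_1}{(A+1)(A+2)}\,V+\frac{AV^2}{144}.$$
Moreover $v\ell(h)/h\ge vS_0$, because $h\le\lambda$ for $V\ge0$ and $h\ge\lambda$ for $V\le0$. Hence (23) and (24) yield
$$\mu\ge\mu_0+\mu_1V-CV^2,\qquad 144\,C=\begin{cases}A,&V<0,\\ A+6A^2,&V>0.\end{cases} \tag{27}$$

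**Step 3: $\Phi>0$ for $-U_0\le V<1/k$, $V\neq0$.** By (24), $\mu_1-k\mu_0=\beta(A/2-\kappa)$. Taylor's formula gives
$$1+(A/2-\kappa)V-E(v)(1-\kappa V)=V^2R(v),$$
where
$$R(v)=\int_0^1e^{vs}\Big[\kappa A(1-s)-\frac{A^2}2(1-s)^2\Big]ds.$$
The bracket is nonnegative, so $R$ is increasing. Inserting (27) in (20), we find
$$\Phi(V)/V^2\ge\beta R(v)-k\mu_1-C(1-kV). \tag{28}$$

Suppose $V>0$. By (25), $144R(v)\ge144R(0)\ge24A^2+\frac{57}2A$, so $144\beta R(v)\ge35A^2+41A$. Then (28) gives
$$144\,\Phi/V^2\ge21A^2+17A-\tfrac{45}4>0.$$

Suppose $-U_0\le V<0$. Since $e^{-4/3}>\frac7{27}$,
$$I:=\int_0^1e^{-4s/3}(1-s)\,ds=\tfrac9{16}\big(e^{-4/3}+\tfrac13\big)>\tfrac13,$$
$$\int_0^1e^{-4s/3}\,\frac{(1-s)^2}2\,ds=\tfrac34\big(\tfrac12-I\big)<\tfrac18.$$
Thus $144R(v)\ge144R(-\frac43)\ge48\kappa A-18A^2\ge14A^2+19A$, and so $144\beta R(v)\ge20A^2+27A$. Also $144\,C(1-kV)\le A+\frac43k\le2A+2$. Since $A\ge1$, (28) gives
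$$144\,\Phi/V^2\ge12A^2+2A-\tfrac{53}4>0.$$

**Step 4: the range $V=-U\le-U_0$.** Put
$$u=AU,\qquad W=1-c=\frac U{1+kU},\qquad q=NU=1-ce^{-u}.$$
Here $NT\le1$, so (15) reads
$$\frac W{cq}\le(1+T)\int_0^T\frac{1-e^{-Aq\rho}}q\,\frac{d\rho}{(1+\rho)^2}.$$
By Step 3, this fails at $U=U_0$. The right side decreases with $U$, because $q$ increases. It remains to show that $W/(cq)$ is nondecreasing for $U\ge U_0$.

Differentiating with respect to $U$ gives
$$\Big(\ln\frac Wc\Big)'=\frac W{cU^2},\qquad q'=e^{-u}\Big(Ac+\frac{W^2}{U^2}\Big).$$
So the required inequality $(\ln(W/c))'\ge q'/q$ is equivalent to
$$e^u\ge1-W^2+uc^2(1+kU)=1-W^2+u+uU(\kappa-1+W).$$
By (25) and $W<1/k<\frac12$, the right side is at most $1+u+\frac23u^2$. By (26) we have $u>0.81$, and therefore
$$\frac{e^u-1-u}{u^2}\ge\frac12+\frac{0.81}6+\frac{0.81^2}{24}+\frac{0.81^3}{120}>0.6667>\frac23.$$

Thus (15) fails along the whole curve (18), and $(A,Z)$ is admissible. ∎

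## 5. Proof of Theorem 1(ii) and (iii)

### Proof of (ii)

After increasing $Z$, we may assume equality in (8):
$$\beta=1+\nu,\qquad\nu=\frac1{Z+2}.$$
Then $T>1/A$, so $Z>\lambda$. By (22), $\beta\le1+\frac1{\lambda+2}\le\frac32-\ell(\lambda)$. Part (i) therefore covers $A\ge1$.

Let $A<1$. We apply Lemma 4 with $k=\beta+A/2$. For this choice,
$$\beta(1-\kappa V)=1-v/2+\nu(1-kV). \tag{29}$$

*The case $0<V<1/k$.* Here $NT\ge1$. By (21) and (29),
$$\frac{\Phi}{E(v)}=v\ell(v)-\Big(\nu-\frac\mu{E(v)}\Big)(1-kV).$$
Since $Z>\ln2$, we have $\nu<\frac38$. Since $N>1$, Lemma 5 gives $\mu\ge\frac12-\frac{\ln2}{12}>\frac7{16}$. Since $k>\frac32A$, we have $0<1-kV<1-\frac32v$, and so $v<\frac23$.

It follows that $\nu-\mu/E(v)\le(7v-2)/32$. If $7v\le2$, then $\Phi>0$ at once. Otherwise
$$\Big(\nu-\frac\mu{E(v)}\Big)(1-kV)\le\frac{(7v-2)(2-3v)}{64}=\frac{4v^2-(5v-2)^2}{64}\le\frac{v^2}{16}<v\ell(v),$$
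and again $\Phi>0$.

*The case $V=-U<0$.* Put $u=AU$. Let $\pi$ be the probability measure $\frac{1+T}T(1+\rho)^{-2}d\rho$ on $[0,T]$, and set $\xi=\int\min\{1,N\rho\}\,d\pi$. If (15) holds, Jensen's inequality and (21) give
$$\frac U{1+\kappa U}\le T(1-e^{-u\xi})<\frac{Tu\xi}{1+u\xi/2}.$$
By (29), this implies
$$1/\xi<1+\nu(1+kU). \tag{30}$$
We show that (30) is impossible.

Suppose $NT\ge1$. Then $\ln(1+1/N)\le Z$, so $\mu(0,N)\ge\nu$ by (22). Fubini's theorem gives
$$T\xi=\frac{(1+T)N}{N+\mu(0,N)}-1\le\frac{NT-\nu}{N+\nu},\qquad\text{so}\qquad\frac1\xi\ge1+\frac{\nu(1+T)}{NT-\nu}.$$
By (19), (29) and $E(-u)\le1/(1+u/2)$,
$$NT(1+kU)=T+\beta E(-u)(1+\kappa U)\le T+1+\nu(1+kU).$$
Thus $(1+T)/(NT-\nu)\ge1+kU$, contradicting (30).

Suppose $NT<1$. By (22) with $h=Z$,
$$\xi=N(Z-1+Z/T)\le NZ(1-\nu).$$
We also have $N\beta<A$ and $NU=1-ce^{-u}<1$. Moreover $A=\beta/T\le2\nu\beta/Z$, because $T\ge Z+Z^2/2$. Hence
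$$\xi\,(\beta+\nu kU)\le Z(1-\nu)(A+\nu k)\le(1-\nu^2)\,\nu\,(Z+2+\nu)=1-\nu^4<1.$$
This also contradicts (30). Lemma 4 and Theorem 2(a) complete the proof. ∎

### Proof of (iii)

The value of $Z$ giving equality in (8) is asymptotic to $\Lambda:=\ln(1/A)$ as $A\to0$. So (ii) gives the lower bound.

For the upper bound, fix $\varepsilon>0$. For small $A$ choose
$$l=\frac{1+\varepsilon}\Lambda,\qquad L=1+U,\qquad U=\frac1{A\Lambda},\qquad T=\frac1{A(1-l)}.$$
For the rising arc, $V=1-l$ and $\beta=1/V$, so $NT\ge1$. Since $\mu\le1\le1/V$, we have $w+\mu/L\le1/V\le\beta E(v)$. By (17), $l$ reaches $L$.

For the falling arc, $q=NU=1-le^{-AU}$ lies in $[1-l,1]$, so $NT\ge\Lambda\ge1$. Moreover, for small $A$,
$$F=Al\int_0^U\frac{e^{-As}}{q+s}\,ds\ge Al\,e^{-1/\Lambda}\ln(1+U)=A(1+\varepsilon+o(1))>A>e^{-Z}.$$
By (16), $L$ reaches $l$. Theorem 2 now gives
$$A\big(e^{Z^*(A)}-1\big)\le\frac1{1-l}=1+\frac{1+\varepsilon+o(1)}\Lambda.$$
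As $\varepsilon$ is arbitrary, the asymptotic formula follows.

Equality in (6) gives $A(e^Z-1)=1/\lambda-A$, which tends to $1/\ln2>1$ as $A\to0$. So (6) is not sufficient for small $A$. ∎

## 6. Proof of Theorem 3

Use $\int_0^t\delta$ as the time variable. Then $\delta\equiv1$, $\liminf p=\alpha$, $\limsup p=\gamma$ and $\limsup\sigma_j\le\zeta$. For every solution, $e^tx(t)$ is nondecreasing.

**Step 1: bounds independent of the $\tau_j$.** Let $\underline x=\liminf x$ and $\overline x=\limsup x$.

By the fluctuation lemma, choose $t_n\to\infty$ with $x(t_n)\to\underline x$ and $x'(t_n)\to0$. Since $x(t-\sigma_j)\le e^{\sigma_j}x(t)$, equation (1) gives $1\ge\alpha\exp(-a^+e^\zeta\underline x)$. Thus $\underline x\ge e^{-\zeta}\ln\alpha/a^+$, and
$$\sum_jp_j(t)\,e^{-a_j(t)x(t-\sigma_j(t))}\le\Gamma+o(1). \tag{31}$$

Next choose $t_n\to\infty$ with $x(t_n)\to\overline x$ and $x'(t_n)\to0$. Among the points $t_n-\sigma_j(t_n)$, let $s_n$ be one at which $x$ is smallest. Equation (1) gives $\limsup x(s_n)\le\ln\gamma/a^-$.

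Along a subsequence, $t_n-s_n\to h\le\zeta$. Integrating $(e^tx)'$ over $[s_n,t_n]$ and using (31), we obtain
$$\overline x\,e^h\le\frac{\ln\gamma}{a^-}+\Gamma\,\overline x\,(e^h-1).$$
Hence every solution satisfies
$$\overline x\le M:=\frac{\ln\gamma}{a^-\,[1-(\Gamma-1)(e^\zeta-1)]}.$$
The denominator is positive by (10), and (10) says exactly that
$$\Theta:=a^+\Gamma M\zeta e^\zeta\le1.$$

**Step 2: comparison of two solutions.** Let $x_1,x_2$ be solutions, and suppose that
$$L:=\limsup_{t\to\infty}\max\{x_1/x_2,\ x_2/x_1\}>1.$$
After relabelling, $y=x_1/x_2$ satisfies $\limsup y=L$ and $\liminf y\ge1/L$.

The derivation of (14) used only the finiteness of $A(x^*)$ and $Z(x^*)$, so it applies with $x^*=x_2$. It provides intervals $[t_n,t_n']$ of bounded length, with $t_n\to\infty$, such that
$$y(t_n)\to1,\qquad y(t_n')\to L,\qquad y\ge1-o(1)\ \text{ on }[t_n,t_n'].$$

Put $\Delta=x_1-Lx_2$. Using $Lx_2(t-\tau_j)\ge x_1(t-\tau_j)-o(1)$, the mean value theorem and (31), we find
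$$\begin{aligned}\Delta'+\Delta&\le\sum_jp_j\,x_1(t-\tau_j)\big[e^{-a_jx_1(t-\sigma_j)}-e^{-a_jx_2(t-\sigma_j)}\big]+o(1)\\&\le a^+\Gamma M\max_j\,(x_2-x_1)_+(t-\sigma_j)+o(1),\end{aligned}$$
where $(\cdot)_+$ denotes the positive part.

Let $t\in[t_n,t_n']$. If $t-\sigma_j\ge t_n$, the $j$-th term in the maximum is $o(1)$. Otherwise $t\le t_n+\zeta+o(1)$, and that term is at most
$$(1-1/L)\,x_2(t-\sigma_j)+o(1)\le(1-1/L)\,x_2(t_n)\,e^{t_n-t+\zeta}+o(1).$$
All error terms are uniform on $[t_n,t_n']$.

Multiply by $e^{t-t_n}$ and integrate over this interval. Since $\Delta(t_n')\to0$ and $\Delta(t_n)=-(L-1)x_2(t_n)+o(1)$, we get
$$(L-1)\,x_2(t_n)\le\Theta\,(1-1/L)\,x_2(t_n)+o(1).$$
As $\liminf x_2>0$, this gives $L\le\Theta\le1$, a contradiction. Hence $x_1/x_2\to1$, and so $x_1-x_2\to0$.

**Step 3: (4) implies (10).** Put $G=\frac{a^+}{a^-}\ln\gamma$ and $H=G/\ln\alpha\ge1$. Since $P\ge D\ge\zeta$, condition (4) gives
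$$G(He^{8\zeta}-1)<e^{-4\zeta}.$$
Therefore $G\zeta e^\zeta<\frac18$, and
$$\ln\Gamma=(1-e^{-\zeta}/H)\ln\gamma\le G(He^\zeta-1)<e^{-4\zeta}\le1.$$
It follows that $\Gamma<e$ and $\Gamma-1\le2e^{-4\zeta}$. Hence $(\Gamma-1)(e^\zeta-1)\le2\zeta e^{-3\zeta}<\frac14$. The left side of (10) is thus less than $\frac e8+\frac14<1$.

**Step 4: the periodic case.** Return to the original time. If $x$ is a solution, so is $x(\cdot+\omega)$, and hence $x(t+\omega)-x(t)\to0$. By the Arzelà–Ascoli theorem, a subsequence of $x(\cdot+n\omega)$ converges locally uniformly to a positive solution on $\mathbb R$. This solution is $\omega$-periodic, and it attracts all solutions by Step 2. ∎
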